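# Linear maps that locally preserve the Thurston norm come from coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Huang–Ohshika–Papadopoulos proved that a surjective linear isometry between cotangent spaces of Teichmüller space, with the Thurston norm, comes from an isometry of hyperbolic surfaces. For all but nine topological types of the source surface, we remove surjectivity, allow an arbitrary target surface, and assume only that the norm is preserved on some nonempty open set. Every such linear map is induced by a unique finite covering.

## 1. Introduction

Surfaces are connected, orientable and of finite type. Hyperbolic metrics are complete of finite area, and measured laminations have compact support. For a hyperbolic surface $X$, let $T_X^*$ be the cotangent space of its Teichmüller space at $X$. Thurston [Th, Theorem 5.1] showed that $\mu\mapsto d\ell_\mu$ is a homeomorphism $\mathcal{ML}(X)\to T_X^*$, and that
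$$\|d\ell_\mu\|=\ell_\mu(X)$$
is the asymmetric norm dual to his Finsler metric.

### Previous results

Pan [Pa] proved that every surjective linear isometry $T_X^*\to T_Y^*$ is induced by an isometry between $X$ and $Y$, including the fact that $X$ and $Y$ must be homeomorphic. Huang, Ohshika and Papadopoulos [HOP] proved infinitesimal rigidity independently, and noted that linearity follows from surjectivity by the Mazur–Ulam theorem. The once-punctured torus had been treated by Dumas, Lenzhen, Rafi and Tao [DLRT].

Later work describes the faces of the unit tangent sphere for closed surfaces [BOP], shows that its combinatorial automorphisms come from mapping classes [OP], and transfers rigidity to the earthquake metric [HOPP]. All these rigidity theorems concern bijections of a whole space or a whole unit sphere.

For the Teichmüller metric, maps between spaces of different dimensions were treated by Gekhtman–Greenfield [GG] (submersions) and Benirschke–Serván [BS] (embeddings). I know of no corresponding result for the Thurston norm.

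### New results

A locally isometric covering $p\colon Y\to X$ defines a linear isometric embedding
$$\Phi_p\colon T_X^*\to T_Y^*,\qquad \Phi_p(d\ell_\mu)=\frac{1}{\deg p}\,d\ell_{p^*\mu}.$$
Its linearity follows from Lemma 3.1 below. Call a surface of genus $g$ with $n$ punctures *large* if $3g-3+n\ge5$ or $(g,n)=(1,4)$.

**Theorem A.** *Let $X$ be a large hyperbolic surface and $Y$ any hyperbolic surface. Let $\Phi\colon T_X^*\to T_Y^*$ be a linear map such that $\|\Phi\xi\|=\|\xi\|$ for all $\xi$ in some nonempty open set. Then $\Phi=\Phi_p$ for a unique locally isometric covering $p\colon Y\to X$.*

In particular, $T_X^*$ embeds isometrically in $T_Y^*$ if and only if $Y$ covers $X$. The theorem is also new when $X$ and $Y$ are homeomorphic. It then says that an arbitrarily small open piece of the unit cotangent sphere determines the surface.

In the corollaries, $X$ and $S$ are large, while $Y$ and $S'$ are arbitrary.

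**Corollary B.** *Every distance-preserving map from a nonempty connected open subset of $T_X^*$ into $T_Y^*$ has the form $\Phi_p+\mathrm{const}$.*

**Corollary C.** *Let $\mathcal U\subset\mathcal T(S')$ be nonempty, open and connected. Let $F\colon\mathcal U\to\mathcal T(S)$ be a $C^1$ map whose derivative takes each Thurston unit ball onto a Thurston unit ball. Then $F$ is induced by a homeomorphism $S'\to S$.*

Thus the Thurston metric has no analogue of the forgetful submersions of [GG]. For the next statement, the earthquake norm is $\|e_\mu\|_e=\ell_\mu$, where $e_\mu$ is the infinitesimal left earthquake along $\mu$.

**Corollary D.** *Let $\mathcal U\subset\mathcal T(S)$ be nonempty, open and connected. Let $F\colon\mathcal U\to\mathcal T(S')$ be a $C^1$ map with $\|d_XF(v)\|_e=c(X)\|v\|_e$ for some positive function $c$. Then $F$ is the pullback map $\pi^*$ of a finite covering $\pi\colon S'\to S$, and $c\equiv\deg\pi$.*

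The types not treated are $(0,4)$, $(0,5)$, $(0,6)$, $(0,7)$, $(1,1)$, $(1,2)$, $(1,3)$, $(2,0)$ and $(2,1)$. Some exclusion is necessary, since Theorem A fails for $(2,0)$ (Remark 7.2). I do not claim that the list is minimal.

### Method

We represent covectors by convex functions on the Klein disc, following Mess [Me] and Barbot–Fillastre [BF]. The first-order behaviour of the norm at a separating curve records the flips of ideal triangulations spiralling to that curve. This use of flips and pentagons is modelled on secondary polytopes [GKZ].

From an ideal pentagon in $X$ we construct a projective map from a piece of $\tilde X$ to $\tilde Y$. This map does not change when the pentagon is moved around a subsurface, which forces it to be an isometry. Two overlapping subsurfaces then give the covering.

## 2. Convex envelopes

Let $\mathbb D\subset\{x_0=1\}\subset\mathbb R^{2,1}$ be the Klein disc. A function on a subset of $\overline{\mathbb D}$ is always extended to the cone over that set, homogeneously of degree one. It can then be composed with linear maps. When integrating, we restrict it to the hyperboloid.

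Affine functions become linear forms, and we write $\mathrm{Aff}$ for the space of these. For a geodesic $l$, let $\nu_l$ be one of the two forms of Minkowski norm one vanishing on $l$. Put $\nu^\pm=\max(\pm\nu,0)$.

An *ideal domain* is the convex hull $\Omega$ of a closed set $\Omega_\infty\subset S^1$ with at least three points. A *chord* joins two points of $\Omega_\infty$, and a *side* is a chord in $\partial\Omega$. The *envelope* of $b\in C(\Omega_\infty)$ is
$$k(x)=\min\Big\{\int b\,dm:\ m\text{ is a probability measure on }\Omega_\infty\text{ with barycentre }x\Big\}.\tag{1}$$
It is the largest convex function on $\Omega$ equal to $b$ on $\Omega_\infty$. It is continuous, affine on each side, and superadditive in $b$.

By (1), the contact set of a supporting affine function is the convex hull of its ideal points. Conversely, a continuous convex function is an envelope if each interior point lies in a convex hull of ideal points on which the function is affine.

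Let $B(k)$ be the set of interior points near which $k$ is not affine.

**Lemma 2.1.** *Let $k,k_1,k_2$ be envelopes on $\Omega$.*

*(a) $B(k)$ is a union of disjoint open chords, called leaves. The function $k$ is affine along each leaf, and is not affine on any segment crossing a leaf.*

*(b) $k_1+k_2$ is an envelope if and only if no leaf of $k_1$ crosses a leaf of $k_2$. In that case $k_2$ is affine along every leaf of $k_1$.*

*(c) If $k$ is affine on each side of an ideal domain $\Omega_0\subset\Omega$, then $k|_{\Omega_0}$ is an envelope.*

*Proof.* (a) A point $x\in B(k)$ is not interior to a contact set, so it lies on a chord $l$ along which $k$ is affine. Suppose $k$ were affine on a segment crossing $l$. A contact set through the crossing point would contain both the segment and $l$, hence a neighbourhood of $x$. This is impossible, and (a) follows.

(b) Suppose $k_1+k_2$ is an envelope. Each $x\in B(k_1)$ lies on a leaf of $k_1+k_2$, and both convex summands are affine along it. By (a), it is the leaf of $k_1$ through $x$, and no leaf of $k_2$ crosses it.

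Conversely, a contact set through an interior point is a leaf, or an ideal domain bounded by leaves and sides of $\Omega$. If leaves do not cross, the intersection of such contact sets for $k_1$ and $k_2$ has no extreme point in $\mathbb D$. It is therefore a hull of ideal points, and $k_1+k_2$ is affine on it.

(c) By (a), no leaf crosses a side of $\Omega_0$. Intersect contact sets with $\Omega_0$ and argue as in (b). ∎

If a leaf $l$ is isolated near one of its points, then $k=w\nu_l^++\text{affine}$ on the union of the two adjacent contact sets. We call $w>0$ its *weight*.

## 3. Covectors as envelopes

Write $X=\Gamma\backslash\mathbb D$ and $V=T_X^*$. Using $\mathrm{Aff}\cong\mathfrak{sl}_2(\mathbb R)$, the tangent space at $X$ is $H^1_{\rm par}(\Gamma,\mathrm{Aff})$, the space of classes trivial on cusp subgroups. We use Wolpert duality: *the map $d\ell_\mu\mapsto e_\mu$ is a linear isomorphism from the cotangent space to the tangent space* ([Wo]; see [HOPP, Theorem 1.8]).

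If a function $f$ is invariant under a group up to affine functions, let $[f]$ be the class of the cocycle $\tau\mapsto f\circ\tau-f$.

Let $\tilde\mu$ be the lift of $\mu\in\mathcal{ML}(X)$. Choose a point $o$ off its support, take each $\nu_l$ negative at $o$, and put
$$h_\mu=\int\nu_l^+\,d\tilde\mu(l).$$
Changing $o$ adds an affine function.

This function is continuous on $\overline{\mathbb D}$. Indeed, put $o$ at the centre. Leaves at distance between $j$ and $j+1$ from $o$ satisfy $\nu_l^+\le e^{-j}$, and those that separate $o$ from a given point have total mass $O(j+1)$, uniformly in the point.

The function $h_\mu$ is convex, and affine on leaves and complementary regions of $\tilde\mu$. It is therefore an envelope, and it determines $\tilde\mu$. Up to a universal factor, $[h_\mu]=e_\mu$: for a closed curve this is the Fenchel–Nielsen twist cocycle, and both sides are continuous in $\mu$.

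**Lemma 3.1** (compare [BF]). *There is a linear injection $V\to C(S^1)$, $\xi\mapsto b_\xi$, such that the envelope $h_\xi$ of $b_\xi$ equals $h_\mu$ up to an affine function when $\xi=d\ell_\mu$. The function $h_{\xi+\eta}-h_\xi-h_\eta$ is nonnegative and $\Gamma$-invariant, and*
$$2\int_X(h_{\xi+\eta}-h_\xi-h_\eta)=\|\xi\|+\|\eta\|-\|\xi+\eta\|.\tag{2}$$

*Proof.* Suppose $\sum a_i\,d\ell_{\mu_i}=0$. After adding an affine function, $\sum a_ih_{\mu_i}$ is $\Gamma$-invariant. By homogeneity it vanishes on the null eigenvectors of hyperbolic elements, hence on $S^1$. So $h_\mu|_{S^1}$, normalised to vanish at three chosen points, is linear in $d\ell_\mu$. This defines $b_\xi$. The nonnegativity and invariance of $D=h_{\xi+\eta}-h_\xi-h_\eta$ follow.

On the hyperboloid, $(\Delta-2)\nu_l^+$ is arclength on $l$. Hence $(\Delta-2)D$ has total mass $\|\xi+\eta\|-\|\xi\|-\|\eta\|$ on $X$. Deep in a cusp, $D$ is a linear form fixed by a parabolic, so it equals $\mathrm{const}/\operatorname{Im}z$ in half-plane coordinates. Its flux through horocycles tends to zero. Thus $\int_X\Delta D=0$, which gives (2). ∎

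From now on $\Phi$ is as in Theorem A. By homogeneity it preserves the norm on a nonempty open convex cone $U\not\ni0$. Primes denote objects on $Y$, and we suppress $\Phi$. For example, $b'_\eta$ and $h'_\eta$ are the functions attached to $\Phi\eta$.

Fix $\xi_0\in U$. An *$X$-plaque* is the closure in $\overline{\mathbb D}$ of a component of $\mathbb D\setminus B(h_{\xi_0})$. On each $X$-plaque $\Omega$, let $k_\eta$ be the envelope of $b_\eta|_{\Omega_\infty}$. Define *$Y$-plaques* and $k'_\eta$ in the same way from $h'_{\xi_0}$ and $b'_\eta$. Call $\eta,\zeta\in V$ *compatible* if $k_{\eta+\zeta}=k_\eta+k_\zeta$ on all $X$-plaques.

**Lemma 3.2.** *The vectors $\eta,\zeta$ are compatible if and only if $k'_{\eta+\zeta}=k'_\eta+k'_\zeta$ on all $Y$-plaques.*

*Proof.* Let $L$ be the affine function equal to $h_{\xi_0}$ on a plaque $\Omega$. Then $b_{\xi_0}-L\ge0$, with zero set $\Omega_\infty$. By (1) and weak compactness of probability measures,
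$$h_{\eta+t\xi_0}-t\,h_{\xi_0}\nearrow k_\eta\quad\text{on }\Omega,\text{ as }t\to\infty.$$
Geodesic laminations have area zero. So (2) and monotone convergence give
$$2\int_X(k_\eta-h_\eta)=\|\eta\|-\delta(\eta),\qquad\text{where }\delta(\eta)=\lim_{t\to\infty}\big(\|\eta+t\xi_0\|-t\|\xi_0\|\big).$$
The limit is finite by the triangle inequality. Consequently
$$2\int_X(k_{\eta+\zeta}-k_\eta-k_\zeta)=\delta(\eta)+\delta(\zeta)-\delta(\eta+\zeta).$$
The same formula holds on $Y$ with the same $\delta$, because $\eta+t\xi_0\in U$ for large $t$. Both integrands are nonnegative and continuous on each plaque. ∎

## 4. Spiralling arcs and tent functions

In Sections 4–6 we take $\xi_0=d\ell_\gamma\in U$, where $\gamma$ is a simple closed geodesic separating $X$ into pieces $R$ and $R^*$. We assume that $R$ has genus $r$ and $m$ cusps, with
$$N:=4r+m\ge6.$$
Choose adjacent plaques $\tilde R,\tilde R^*$ over $R,R^*$, with stabilisers $G,G^*$. Then $\Gamma=G*_{\langle\tau_0\rangle}G^*$, where $\tau_0$ represents $\gamma$. Fix a complement $V_0$ of $\mathbb R\xi_0$ in $V$.

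Choose a direction of spiralling on each side of $\gamma$. An *arc* of $R$ or $R^*$ is a simple geodesic in its interior whose two ends spiral to $\gamma$ in the chosen direction. The endpoints of lifted arcs of $R$ lie in a $G$-orbit $\mathcal V$ containing one endpoint of each side of $\tilde R$.

Every system of disjoint arcs of $R$ extends to a maximal one. A maximal system has $6r-3+2m$ arcs, and cuts $R$ into $N-2$ ideal triangles and $m$ once-punctured monogons.

For an arc $a$ of $R$, put $\varphi_a=\sum\nu_l^+$, summed over its lifts in $\tilde R$, with each $\nu_l$ negative at a base point. The sum is locally finite in the interior of $\tilde R$. Extend this definition linearly to weighted arc systems, and make the same definition for $R^*$.

Evaluation at a unit vector fixed by $\tau_0$ identifies $H^1(\langle\tau_0\rangle,\mathrm{Aff})$ with $\mathbb R$. Modulo $\tau_0$, exactly two lifts of $a$ are asymptotic to the axis of $\tau_0$, and they contribute the same value $\pm1$. So $[\varphi_a]$ restricts to $\pm2$. The sign does not depend on $a$, and changes with the direction of spiralling. We choose the two directions so that the signs for $R$ and $R^*$ agree.

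**Lemma 4.1.** *Let $\alpha,\alpha^*$ be positively weighted systems of disjoint arcs in $R,R^*$, with the same positive total weight. There is a unique $\eta=\eta(\alpha,\alpha^*)\in V_0$ such that $[h_\eta]$ restricts to $[\varphi_\alpha]$ on $G$ and to $[\varphi_{\alpha^*}]$ on $G^*$. Up to affine functions, $k_\eta$ equals $\varphi_\alpha$ in the interior of $\tilde R$ and $\varphi_{\alpha^*}$ in that of $\tilde R^*$.*

*Proof.* The two classes agree on $\langle\tau_0\rangle$. They are trivial on cusp subgroups, since each such subgroup preserves a complementary region of the lifted arcs. By Mayer–Vietoris they glue, uniquely up to the twist class of $\gamma$. This gives $\eta$.

Add an affine function to $\varphi_\alpha$ so that $\varphi_\alpha-h_\eta$ is $G$-invariant. Let $C$ be a complementary region of the lifted arcs, and let $L_C\le\varphi_\alpha$ be the affine function equal to $\varphi_\alpha$ on $C$.

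By homogeneity, the values in $\mathbb D$ of an invariant function tend to zero along an orbit approaching $S^1$. Since $\tilde R_\infty$ is the limit set of $G$, we get $L_C\le b_\eta$ on $\tilde R_\infty$. Hence $L_C\le k_\eta$.

Let $z$ be an endpoint of a side of $C$. Choose $\tau\in G$ with $\tau z=\lambda z$ as vectors, where $\lambda\ne1$. All arcs separating $C$ from $\tau C$ end at $z$, so $L_{\tau C}(z)=L_C(z)$. Evaluating
$$L_{\tau C}\circ\tau-L_C=h_\eta\circ\tau-h_\eta$$
at $z$ gives $L_C(z)=b_\eta(z)$. As $\tilde R_\infty$ is nowhere dense, $C$ lies in the closed convex hull of such points $z$. Thus $k_\eta\le L_C$ on $C$. The same proof applies to $R^*$. ∎

By Lemma 2.1(b), two such vectors are compatible exactly when their arcs do not cross. Moreover, for maximal systems $T,T^*$,
$$\xi_0\text{ and the vectors }\eta(a,a^*),\ a\in T,\ a^*\in T^*,\text{ span }V.\tag{3}$$
Indeed, real weights on $T\sqcup T^*$ with equal totals form a space of dimension $6g-7+2n=\dim V_0$. The map $\eta$ extends linearly to this space. It is injective on the open positive cone by Lemma 4.1, so it is an isomorphism onto $V_0$.

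Fix an arc $a_0^*$ of $R^*$. For each arc $a$ of $R$, write
$$\eta_a=\eta(a,a_0^*),\qquad k_a=k_{\eta_a},\qquad k'_a=k'_{\eta_a},\qquad B'_a=B(k'_a).$$

A *polygon* will mean a finite ideal polygon with vertices in $\mathcal V$ whose interior injects into $R$. Its chords project to arcs, and non-crossing chords project to non-crossing arcs. We use the same letter for a chord and its arc.

Let $Q$ be a quadrilateral with diagonals $e,f$ meeting at $x_Q$. If $x_Q$ is placed at the centre of $\mathbb D$, then $Q$ is a Euclidean rectangle. So there is an affine function $L$ such that
$$t_Q=L-\tfrac12|\nu_e|-\tfrac12|\nu_f|$$
vanishes on $\partial Q$. On the quarter of $Q$ adjacent to a side $s$, it equals $c_s|\nu_s|$ with $c_s>0$. Extend $t_Q$ by zero outside $Q$, and define the *tent function* $D_Q=\sum_{\tau\in G}t_Q\circ\tau$.

Comparing jumps of derivatives shows that $D_Q=\sum c_s\varphi_s-\varphi_e-\varphi_f$ up to an affine function. Since $D_Q$ is invariant, $[\varphi_e]+[\varphi_f]=\sum c_s[\varphi_s]$. Restricting to $\langle\tau_0\rangle$ gives $\sum c_s=2$, and therefore $\eta_e+\eta_f=\sum c_s\eta_s$. As $G$ fixes no nonzero affine function, $D_Q$ is given on $\tilde R$ by the first line below. The second line defines $D'_Q$ on the $Y$-plaques, and its last equality is Lemma 3.2.
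$$\begin{aligned}D_Q&=k_{\eta_e+\eta_f}-k_e-k_f=\textstyle\sum_sc_sk_s-k_e-k_f,\\ D'_Q&:=k'_{\eta_e+\eta_f}-k'_e-k'_f=\textstyle\sum_sc_sk'_s-k'_e-k'_f.\end{aligned}\tag{4}$$
On each plaque, $D'_Q$ is continuous and nonnegative. A *crossing of $Q$* is a point $y\in B'_e\cap B'_f$ with $D'_Q(y)>0$.

**Lemma 4.2.**

*(a) $D'_Q$ vanishes on the boundary of each $Y$-plaque, and on each chord along which both $k'_e$ and $k'_f$ are affine. In particular, it vanishes on $B'_a$ whenever $a$ crosses neither $e$ nor $f$.*

*(b) $Q$ has a crossing.*

*(c) If $E,\hat E$ are quadrilaterals with disjoint interiors in a common polygon, then $D'_E$ and $D'_{\hat E}$ are nowhere both positive.*

*Proof.* (a) $D'_Q$ vanishes at ideal points. Along a chord as stated it is convex and nonnegative, hence zero. This includes the sides of the plaque. The last assertion follows from Lemmas 3.2 and 2.1(b).

(b) The vectors $\eta_e,\eta_f$ are not compatible, so $D'_Q\not\equiv0$ on some plaque. Consider the compact set where it attains its maximum on that plaque, in the Klein chart. Let $y$ be an extreme point of the convex hull of this set.

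By (a) and (4), $D'_Q=\text{affine}-k'_e-k'_f$ near $y$. If $y\notin B'_e\cap B'_f$, then $D'_Q$ is affine, and hence constant, on an open segment through $y$. This contradicts extremality.

(c) Suppose both are positive at a point. Let $C,\hat C$ be the components of their positivity sets containing it. By (a) and (4), $D'_E$ is affine on $\hat C$. It is nonnegative and nonzero there, hence positive, so $\hat C\subset C$. By symmetry $C=\hat C$. Now $D'_E$ is affine on $C$ and vanishes on $\partial C$, a contradiction. ∎

## 5. Pentagons and charts

Let $P$ be a pentagon. Label its diagonals $e_i$, $i\in\mathbb Z/5$, so that $e_{i-1}$ crosses $e_{i+1}$. Let $Q_i$ be the quadrilateral with these two diagonals. Its sides are $e_i$ and three sides of $P$. Write $D_i=D_{Q_i}$ and $D'_i=D'_{Q_i}$.

The diagonals bound a compact *inner pentagon* $I$, with corners $x_{Q_i}$. On $I$, the function $D_i$ is a linear form $\lambda_i$ vanishing on $e_i$. The closed cone over $I$ is $\mathcal I=\{\lambda_i\ge0\text{ for all }i\}$. We claim that
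$$\textstyle\sum a_i\lambda_i=0\quad\Longrightarrow\quad\sum a_iD_i\equiv0\ \text{ and }\ \sum a_iD'_i\equiv0.\tag{5}$$

To see this, choose each $\nu_{e_j}$ nonnegative on $I$. The function $\sum a_it_{Q_i}$ vanishes on $I$, so on $P$ it has the form $\sum\beta_j\nu_{e_j}^-$. At the vertex cut off by $e_j$, only the $j$th term can be nonzero. Since every $t_{Q_i}$ vanishes there, $\beta_j=0$. Thus $\sum a_it_{Q_i}\equiv0$. The coefficient of a chord in (4) is the jump of the derivative of $t_Q$ across it. So the coefficients of all ten chords cancel, which proves (5).

By (5), on each $Y$-plaque there is a unique continuous map $M$ to $\mathcal I$ with $D'_i=\lambda_i\circ M$ for all $i$. Let $O$ be the open set on which all five $D'_i$ are positive.

**Definition.** A *chart for $P$* is an invertible linear map $A$ of $\mathbb R^3$ that takes $I$ into the cone over the interior of a $Y$-plaque and satisfies $D'_i\circ A=D_i$ on $I$ for all $i$. We also regard $A$ as a projective map.

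**Lemma 5.1.**

*(a) Every component of $O$ is $A(\operatorname{int}I)$ for a chart $A$, and $M=A^{-1}$ on it.*

*(b) If $A$ is a chart, then $A(I\cap e_i)$ lies on a leaf of $k'_{e_i}$, and $Ax_{Q_i}$ is a crossing of $Q_i$.*

*(c) Near any crossing $y$ of $Q_i$, each of $B'_{e_{i-1}}$ and $B'_{e_{i+1}}$ is a single leaf. These two leaves are transverse, and $k'_a$ is affine near $y$ for the other eight chords $a$ of $P$.*

*(d) $P$ has a chart.*

*Proof.* By Lemma 4.2(a), if $D'_i(y)>0$, then $k'_a$ is affine near $y$ for $a=e_i$ and for every side $a$ of $P$. We use this throughout.

(a) On a component $C$ of $O$, all ten functions $k'_a$ are affine. So $M$ agrees on $C$ with a linear map $M_0$. At each point of $\partial C$, some $D'_i$ vanishes. The cone over $C$ is therefore open and closed in the convex set $M_0^{-1}(\operatorname{int}\mathcal I)$, and equals it.

This cone contains no line, so $M_0$ is invertible. Since $M$ vanishes on the boundary of the plaque, $\overline C$ lies in its interior. Take $A=M_0^{-1}$.

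(b) Consider a relative interior point of $A(I\cap e_i)$. Near it, the other four tent functions are positive, so $D'_i$ is a positive multiple of $k'_{e_i}$ plus an affine function. Now $D'_i$ is nonnegative, vanishes at the point, and is not identically zero near it. So it is not affine there, and $A(I\cap e_i)\subset B'_{e_i}$. As $k'_{e_i}$ is affine on $A(I)$, this segment lies on a leaf. The statement about corners follows.

(c) We have $D'_{i\pm1}(y)=0$ and $D'_i(y)>0$. So $M(y)$ is a positive multiple of $x_{Q_i}$, and $D'_{i\pm2}(y)>0$. This proves the assertion about the eight chords. The two leaves through $y$ are distinct by Lemma 4.2(a).

For $j=i\pm1$, the function $D'_j$ is, near $y$, a positive multiple of $k'_{e_j}$ plus an affine function. It is thus convex and nonnegative, so its zero set in a small disc about $y$ is convex. This zero set contains every point of $B'_{e_j}$ in the disc. If other leaves accumulated at $y$ from one side, it would contain a half-neighbourhood of $y$ on that side. Then $k'_{e_j}$ would be affine there, a contradiction.

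(d) Take a crossing $y$ of $Q_i$, using Lemma 4.2(b). By (c), each of $D'_{i\pm1}$ is positive near $y$ on at least one side of its leaf. One of the four quadrants at $y$ therefore lies in $O$. Apply (a). ∎

Call two distinct pentagons *adjacent* if they are inscribed in a common hexagon.

**Lemma 5.2.** *Adjacent pentagons have the same charts.*

*Proof.* Let $P,\hat P$ be adjacent, with inner pentagons $I,\hat I$. They share a quadrilateral $Q$, with diagonals $e,f$ and centre $x$. Let $u,\hat u$ be their respective fifth vertices.

Let $A$ be a chart for $P$ and put $y=Ax$, a crossing of $Q$. Lemma 5.1(c) applies at $y$ to both pentagons. Thus $k'_a$ is affine near $y$ for every chord $a\ne e,f$ of $P$ or $\hat P$. All identities below are local, near $x$ or $y$.

Let $E\subset P$ and $\hat E\subset\hat P$ be the quadrilaterals having $e$ as a side, with coefficients $c,\hat c$ for that side. Then
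$$D'_E=c\,k'_e+\text{affine},\qquad D'_{\hat E}=\hat c\,k'_e+\text{affine}.$$
Both functions are nonnegative, vanish on the leaf of $k'_e$, and are affine on each side of it. The same holds without primes. Since $A$ is a chart, $D'_E\circ A=D_E$ on the side of $e$ containing $u$.

We claim:

- (i) $D'_{\hat E}\circ A=D_{\hat E}$ on the side of $e$ containing $\hat u$.
- (ii) If $e$ separates $u$ from $\hat u$, then $k'_e\circ A-k_e$ is affine near $x$.

*Suppose $e$ separates $u$ from $\hat u$.* By Lemma 4.2(c), $D'_{\hat E}\circ A$ vanishes on the side of $u$. It is not affine, so it is positive on the other side. By Lemma 4.2(c) again, $D'_E\circ A$ vanishes on that other side. Hence $D'_E\circ A=D_E$ on a full neighbourhood of $x$, which gives (ii). Now $D'_{\hat E}\circ A-D_{\hat E}$ is affine and vanishes on one side of $e$. This gives (i).

*Suppose $u,\hat u$ lie on the same side of $e$.* Then $E,\hat E$ are inscribed in a pentagon $v_0v_1v_2v_3v_4$ with side $e=v_0v_4$. Consider its quadrilaterals $K_1=v_0v_1v_2v_3$ and $K_2=v_1v_2v_3v_4$.

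Each side of $K_j$ is either a chord of $P$ or $\hat P$ other than $e,f$, or is the chord $u\hat u$. The latter occurs only when $u\hat u$ is a side of the hexagon. In that case $k'_{u\hat u}$ is affine near $y$, because $D'_Q(y)>0$. So (4) shows that $D'_{K_j}$ is concave near $y$. It is nonnegative, and it vanishes at $y\in B'_e$ by Lemma 4.2(a). Hence it vanishes near $y$. Also $D_{K_j}=0$ near $x$.

Any two of the five linear forms of this pentagon are independent. So the four forms belonging to $K_1,K_2,E,\hat E$ satisfy a relation in which the last two coefficients are not both zero. Apply (5). Near $x$, the relation must be a multiple of $D_E/c=D_{\hat E}/\hat c$. Therefore $D'_E/c=D'_{\hat E}/\hat c$ near $y$, which gives (i).

The same two claims hold for $f$. Near $x$, the pentagons $I$ and $\hat I$ occupy the quadrants of $e\cup f$ facing $u$ and $\hat u$. The function
$$D'_Q\circ A-D_Q=-(k'_e\circ A-k_e)-(k'_f\circ A-k_f)+\text{affine}$$
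vanishes on the first quadrant. By (ii), it is affine across any diagonal separating the two quadrants. So it vanishes on the second quadrant too.

Together with (i) for $e$ and $f$, this gives three of the five chart identities on $\hat I$ near $x$. The corresponding three forms are a basis. So $\hat M\circ A=\mathrm{id}$ there, where $\hat M$ is the map $M$ for $\hat P$. By Lemma 5.1(a), $A$ agrees on an open set with a chart for $\hat P$, and hence equals it. ∎

Write $P\sim\hat P$ if the two pentagons are joined by a chain of adjacent pentagons.

**Lemma 5.3.** *$P\sim\tau P$ for every pentagon $P$ and every $\tau\in G$.*

*Proof.* Extend a triangulation of $P$ to a maximal arc system. Extend its three triangles to a spanning tree of the dual graph of all the triangles. This gives a polygon $\Pi\supset P$ with $N$ vertices. Each side of $\Pi$ is paired with another side or bounds a once-punctured monogon. The side pairings and the parabolics of these monogons generate $G$, so it suffices to treat these elements.

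Since $N\ge6$, all pentagons inscribed in an $N$-gon are equivalent, by changing one vertex at a time. So it is enough to join $\Pi$ to $\tau\Pi$ by $N$-gons, with consecutive ones sharing $N-1\ge5$ vertices.

Suppose $\tau$ takes a side $s$ to another side $s'$. Cut $\Pi$ into a strip of triangles $\Delta_1,\dots,\Delta_{N-2}$ running from $s$ to $s'$, and put $\Delta_{j+N-2}=\tau\Delta_j$. The unions of $N-2$ consecutive triangles are the required polygons.

Suppose $\tau$ is the parabolic of a monogon. In half-plane coordinates let $\tau(z)=z+1$, so that $\Pi$ has vertices $z_0<\dots<z_{N-1}=z_0+1$. Put $z_{j+N-1}=z_j+1$. The interior of the hull of $z_j,\dots,z_{j+N-1}$ injects into the union of $\Pi$ and the monogon. These hulls are the required polygons. ∎

## 6. Rigidity on one side of the curve

**Proposition 6.1.** *Let $A$ be a chart for a pentagon $P\subset\tilde R$. Then $A$ is a positive multiple of a hyperbolic isometry $A_0$, and $A_0\tilde R$ is a $Y$-plaque. There is $\kappa>0$ such that $b'_\eta\circ A_0-\kappa b_\eta$ is affine on $\tilde R_\infty$ for every $\eta\in V$.*

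*Proof.* By Lemmas 5.2 and 5.3, $A$ is a chart for every pentagon equivalent to $P$, including every $\tau P$ with $\tau\in G$.

*Step 1: $A$ is a multiple of an isometry.* Put $e=e_1$, choose $\nu_e$ nonnegative on $I$, and let $c$ be the coefficient of the side $e$ in $Q_1$. On $A(\tau I)$ we have $D'_1=c\,\nu_e\circ\tau^{-1}\circ A^{-1}$. By Lemma 5.1(b),
$$\nu_e\circ\tau^{-1}\circ A^{-1}=w_\tau\,\nu_{l_\tau}$$
for a leaf $l_\tau$ of $k'_e$ and some $w_\tau>0$.

By Lemma 5.1(c), this leaf is isolated near a corner of $A(\tau I)$, and $D'_1=c\,k'_e+\text{affine}$ there. Since $D'_1\ge0$ on both sides of the leaf, $w_\tau$ is at most the weight of $l_\tau$.

The set $B(h'_{\xi_0})\cup B'_e$ is the lift of a geodesic lamination on $Y$. A geodesic lamination on a finite-area surface has finitely many complementary regions, each with finitely many boundary leaves [CEG]. Weights are invariant under the deck group, so the leaves $l_\tau$ have only finitely many weights. Hence the $w_\tau$ are bounded.

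The quadratic form $q(\nu)=\langle\nu\circ A^{-1},\nu\circ A^{-1}\rangle$ on $\mathrm{Aff}$ is therefore bounded on the $G$-orbit of $\nu_e$. Let $\tau\in G$ be hyperbolic and fix neither endpoint of $e$. Then $\nu_e\circ\tau^{-j}$ tends to infinity in the direction of a null eigenline of $\tau$, so $q$ vanishes on that line.

There are infinitely many such lines, so $q$ is a multiple of the Minkowski form. As $q(\nu_e)>0$, the multiple is $\rho^2$ for some $\rho>0$. Thus $A_0=\rho A$ lies in $O(2,1)$, and it preserves the future cone because $A$ is a chart. Moreover $w_\tau=\rho$ for all $\tau$. Change the identification of $\tilde Y$ with $\mathbb D$ so that $A_0$ is the identity.

*Step 2: $\tilde R$ is a $Y$-plaque.* Inner pentagons of adjacent pentagons share a corner. So all the $\tau I$ lie in one $Y$-plaque $\Omega$. Each $\tau e$ is a leaf of $k'_e$ in $\Omega$, of weight at least $\rho$. Their endpoints are dense in $\tilde R_\infty$, so $\tilde R\subset\Omega$.

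Infinitely many of these leaves accumulate on each side of $\tilde R$. A finite convex function has locally bounded slope in the interior of its domain. So the sides of $\tilde R$ lie in $\partial\Omega$, and $\Omega=\tilde R$.

*Step 3: the boundary values agree.* Let $Q$, with diagonals $e,f$, be inscribed in a pentagon equivalent to $P$. By Lemma 5.1(b), $e$ is a leaf of both $k_e$ and $k'_e$, and similarly for $f$.

For a function $b$ on the vertices of $Q$, interpolate $b$ affinely along each diagonal. Let $\sigma_Q(b)$ be the value at $x_Q$ along $f$, minus the value there along $e$. The kernel of $\sigma_Q$ consists of the affine functions.

By Lemma 2.1(a), both $\sigma_Q(b_{\eta_e})$ and $\sigma_Q(b'_{\eta_e})$ are positive. If $\zeta$ is compatible with both $\eta_e$ and $\eta_f$, then $k_\zeta$ and $k'_\zeta$ are affine along both diagonals. In that case $\sigma_Q(b_\zeta)=\sigma_Q(b'_\zeta)=0$.

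These vectors $\zeta$, together with $\eta_e$, span $V$. To see this, apply (3) with $T$ containing $e$ and the sides of $Q$, and with $a_0^*\in T^*$. The vectors $\xi_0$ and $\eta(a,a^*)$ for $a\ne e$ are compatible with $\eta_e$ and $\eta_f$, and
$$\eta(e,a^*)=\eta_e+\eta(a,a^*)-\eta_a.$$
Hence there is $\kappa_Q>0$ with $\sigma_Q(b'_\eta)=\kappa_Q\,\sigma_Q(b_\eta)$ for all $\eta\in V$.

Now consider the five quadrilaterals $Q_i$ of one such pentagon. Functions on its vertices, modulo affine functions, form a plane. The $\sigma_{Q_i}$ are pairwise independent functionals on this plane, and $b_{\eta_{e_1}},b_{\eta_{e_2}}$ span it. So $b_\eta\mapsto b'_\eta$ defines a linear map of the plane whose adjoint has five distinct eigenlines. This map is a scalar $\kappa>0$.

Thus $b'_\eta-\kappa b_\eta$ is affine on the vertices of the pentagon. Adjacent pentagons share a quadrilateral, so they give the same $\kappa$ and the same affine function. By Lemma 5.3, the vertices so obtained are dense in $\tilde R_\infty$. Continuity finishes the proof. ∎

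## 7. Proof of Theorem A

### Choosing two curves

Since $X$ is large, we can choose curves $\gamma_1,\gamma_2$ cutting off two disjoint subsurfaces as follows.

| Type of $X$ | Pieces cut off |
|---|---|
| $g\ge3$ | two one-holed tori |
| $g=2$, $n\ge2$ | a one-holed torus and a twice-punctured disc |
| $g=1$, $n\ge4$, or $g=0$, $n\ge8$ | two twice-punctured discs |

The remaining piece $Z$ has genus $r_Z$ and $m_Z$ cusps, with $4r_Z+m_Z\ge4$. Let $R_i$ be the side of $\gamma_i$ containing $Z$. Each $R_i$ satisfies $N\ge6$.

A maximal system of arcs in $Z$ spiralling only to $\gamma_i$ has $4r_Z+m_Z-1\ge3$ complementary triangles, with connected dual graph. So each $R_i$ has a pentagon contained in $Z$.

Attracting points of pseudo-Anosov maps are dense in $\mathcal{PML}$, and every curve converges to the attracting point under iteration [FLP]. After applying a mapping class to the pair of curves, we may thus assume that $\xi_i=d\ell_{\gamma_i}\in U$ for $i=1,2$.

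The norm is additive on $\xi_1,\xi_2$, and $\xi_1+\xi_2\in U$. By (2),
$$h_{\xi_1}+h_{\xi_2}\ \text{ and }\ h'_{\xi_1}+h'_{\xi_2}\ \text{ are envelopes.}\tag{6}$$

### Continuing across the disc

Apply Lemma 5.1(d) and Proposition 6.1 to one lift of $R_1$. Identify $\tilde Y$ with $\mathbb D$ so that $A_0=\mathrm{id}$, and fix the resulting $\kappa$.

Call a lift $\tilde R_i$ *matched* if it is a $Y$-plaque for $\xi_i$ and $b'_\eta-\kappa b_\eta$ is affine on its ideal points for every $\eta$. One lift is matched. We show that if $\tilde R_1$ is matched and meets $\tilde R_2$ in a lift $\tilde Z$ of $Z$, then $\tilde R_2$ is matched. The argument is symmetric in the indices.

By (6) and Lemma 2.1(b),(c), both $h_{\xi_2}$ and $h'_{\xi_2}$ restrict to envelopes on $\tilde R_1$. So $h'_{\xi_2}-\kappa h_{\xi_2}$ is affine there. It follows that $\tilde Z$ lies in a $Y$-plaque $\Omega$ for $\xi_2$, and that its sides over $\gamma_2$ are sides of $\Omega$. Its sides over $\gamma_1$ are leaves of $h'_{\xi_1}$.

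Now take $\xi_0=\xi_2$. By (6) again, $k_{\xi_1}$ and $k'_{\xi_1}$ are the restrictions of $h_{\xi_1}$ and $h'_{\xi_1}$ to the plaques. Suppose $\eta$ is compatible with $\xi_1$. By Lemmas 3.2 and 2.1(b), both $k_\eta$ and $k'_\eta$ are affine on every side of $\tilde Z$. They therefore restrict to envelopes on $\tilde Z$. Since $\tilde R_1$ is matched,
$$k'_\eta=\kappa k_\eta+L_\eta\quad\text{on }\tilde Z,$$
where $L_\eta$ is the affine function equal to $b'_\eta-\kappa b_\eta$ on the ideal points of $\tilde R_1$. Note that $L_\eta$ is linear in $\eta$.

Take a pentagon $P\subset\tilde Z$ for $R_2$. Let $Q\subset P$ be a quadrilateral with diagonals $e,f$. The vectors $\eta_e$, $\eta_f$ and $\eta_e+\eta_f=\sum c_s\eta_s$ are compatible with $\xi_1$, because their arcs do not cross $\gamma_1$. By (4), $D'_Q=\kappa D_Q$ on $\tilde Z$.

Thus $\kappa^{-1}\mathrm{id}$ is a chart for $P$. Proposition 6.1 shows that $\tilde R_2$ is matched. The constant is again $\kappa$, because some $b_\eta$ is not affine on the vertices of $P$.

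The interiors of the lifts of $R_1$ and $R_2$ cover the connected set $\mathbb D$. So all lifts are matched. Overlapping lifts share infinitely many ideal points, so their affine functions agree. The ideal points of all the lifts are dense in $S^1$. Hence $b'_\eta-\kappa b_\eta$ is affine on $S^1$. Taking envelopes, we conclude:
$$\text{the lamination corresponding to }\Phi(d\ell_\mu)\text{ lifts to }\kappa\tilde\mu,\text{ for every }\mu\in\mathcal{ML}(X).\tag{7}$$

### The covering

**Lemma 7.1.** *If $2g+n\ge5$, the group $\hat\Gamma$ of isometries of $\mathbb D$ that preserve every $\tilde\mu$ is $\Gamma$.*

*Proof.* The group $\hat\Gamma$ is closed and contains $\Gamma$. Its Lie algebra is a proper $\Gamma$-invariant subspace of $\mathfrak{sl}_2(\mathbb R)$, hence zero. So $\hat\Gamma$ is discrete.

Let $d$ be the index of $\Gamma$ in the orientation-preserving subgroup $\hat\Gamma^+$. Let the orbifold $\hat\Gamma^+\backslash\mathbb D$ have genus $g_0$, with $n_0\ge n/d$ cusps and $m_0$ cone points. Comparing areas gives
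$$\frac{2g-2+n}{d}\ge2g_0-2+n_0+\frac{m_0}{2}.$$
Every class $[h_\mu]$ extends to $\hat\Gamma^+$, so restriction of parabolic cohomology to $\Gamma$ is onto. Therefore
$$6g-6+2n\le6g_0-6+2n_0+2m_0\le\frac{8g-8+2n}{d}+2.\tag{8}$$
If $d\ge2$, this forces $2g+n\le4$. So $\hat\Gamma^+=\Gamma$.

An orientation-reversing element of $\hat\Gamma$ would now descend to an isometry of $X$ fixing every $d\ell_\mu$. This is impossible, since such an isometry reverses the Weil–Petersson symplectic form. ∎

By (7), the deck group of $Y$ preserves every $\tilde\mu$. By Lemma 7.1 it lies in $\Gamma$. This gives a covering $p\colon Y\to X$ with $\Phi(d\ell_\mu)=\kappa\,d\ell_{p^*\mu}$. Comparing norms on $U$ gives $\kappa=1/\deg p$.

If $\Phi_p=\Phi_{p_1}$, then lifts of $p$ and $p_1$ differ by an element of $\hat\Gamma=\Gamma$. Hence $p=p_1$. This proves Theorem A. ∎

**Remark 7.2.** Let $X$ be closed of genus two. The hyperelliptic involution preserves every measured lamination, and (8) gives $d\le2$. So $\hat\Gamma^+$ is the hyperelliptic orbifold group, generated by involutions $s_1,\dots,s_6$ with product one. Its subgroup $\Gamma$ of even words is characteristic.

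Send the pairs $(s_1,s_2)$, $(s_3,s_4)$, $(s_5,s_6)$ to the three nonzero elements of $(\mathbb Z/2)^2$. The kernel $\Gamma'$ is torsion-free and contains $s_1s_3s_5\notin\Gamma$. Every $\tilde\mu$ descends to $Y=\Gamma'\backslash\mathbb D$. After scaling, this gives a linear isometric embedding $T_X^*\to T_Y^*$.

If this embedding were some $\Phi_p$, an element of $\hat\Gamma$ would conjugate $\Gamma'$ into the normal subgroup $\Gamma$. That is impossible, so Theorem A fails in genus two.

## 8. Proofs of the corollaries

**Corollary B.** It suffices to treat a map $F$ defined on a ball. By Rademacher's theorem and Theorem A, its derivative lies almost everywhere in the set of maps $\Phi_p$. This set is finite, because the degree of $p$ is fixed and $Y$ has finitely many isometries.

Consider directions $\xi=d\ell_\mu$ such that $\mu$ is the attracting lamination of a pseudo-Anosov map and the vectors $\Phi_p\xi$ are pairwise distinct. These directions are dense. A power of the pseudo-Anosov map lifts through each $p$, so each $p^*\mu$ is minimal, filling and uniquely ergodic [FLP]. These laminations are distinct and have the same length, so any two cross. By (2) and Lemma 2.1(b), the norm is strictly subadditive on positive multiples of any two of the vectors $\Phi_p\xi$.

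On almost every line parallel to $\xi$, we have, for $t>0$,
$$F(x+t\xi)-F(x)=\sum_pt_p\,\Phi_p\xi,$$
where $t_p$ is the time during which $dF=\Phi_p$, and $\sum t_p=t$. The left side has norm $t\|\xi\|$, so only one $t_p$ is nonzero. Thus $F$ is affine on these lines. By continuity and density it is affine on all lines, and Theorem A applies to its linear part. ∎

For the last two corollaries, note that there are countably many finite coverings $\pi\colon S'\to S$ up to isotopy of $S'$. We also use Sierpiński's theorem: a partition of a compact interval into countably many closed sets has only one nonempty part. The same then holds for any path-connected space.

**Corollary C.** The adjoint of $dF$ preserves the Thurston norm at each point. For each $\pi$, consider the closed set of $Y\in\mathcal U$ at which
$$Y=\pi^*F(Y)\quad\text{and}\quad(d_YF)^*d\ell_\mu=\frac{d\ell_{\pi^*\mu}}{\deg\pi}\ \text{ for all }\mu.$$
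By existence and uniqueness in Theorem A, these sets partition $\mathcal U$. So $\pi^*\circ F=\mathrm{id}$ for a single $\pi$, and $\dim\mathcal T(S')\le\dim\mathcal T(S)$.

On the other hand, the formula $\dim\mathcal T=3|\chi|-n$ gives $\dim\mathcal T(S')\ge\deg\pi\cdot\dim\mathcal T(S)$. Hence $\deg\pi=1$. ∎

**Corollary D.** By Wolpert duality, Theorem A applies to $c(X)^{-1}d_XF$. The function $c$ is continuous. So the conditions
$$F(X)=\pi^*X\quad\text{and}\quad d_XF(e_\mu)=\frac{c(X)}{\deg\pi}\,e_{\pi^*\mu}\ \text{ for all }\mu$$
partition $\mathcal U$ into countably many closed sets. Thus $F=\pi^*$ for a single $\pi$. The derivative of $\pi^*$ sends $e_\mu$ to $\pm e_{\pi^*\mu}$, so $c\equiv\deg\pi$. ∎
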